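\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Bet}{Beta}

\title{\textbf{Stochastic gene expression with several active states: splitting exact distributions into Beta factors}}
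\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary mRNA distribution of a gene whose promoter is an arbitrary finite irreducible Markov chain. Herbach proved that when a single state is active, the Poisson mixing distribution is a Beta product parametrized by eigenvalues. We extend this theorem to every promoter for which a computable index $\kappa$ vanishes. The product becomes a finite nested sum of Beta products, whose possibly complex parameters are still read off from eigenvalues. This class contains the refractory and Dirichlet promoters, all on/off promoters whose transition matrix has a cubic minimal polynomial, and further promoters with any number of transcription levels. For a general promoter the same formula holds, the last term being replaced by a linear system of dimension at most $7\kappa$. Outside an explicit discrete set of degradation rates, we prove that no smaller system can be used. In particular, the condition $\kappa=0$ is then also necessary for a formula made only of Beta factors.
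\end{abstract}

\section{Introduction}

Genetically identical cells contain very different amounts of mRNA, and much of this variability comes from random changes in the configuration of promoters. The classical description has two configurations, one of which is silent~\cite{PY}. Measured silent periods are often far from exponential~\cite{Zoller}, and a gene may be transcribed in several configurations. One is thus led to a promoter with states $\mathsf S_1,\dots,\mathsf S_n$, exactly one of which is occupied, and to the reactions
\begin{equation}\label{eq:chem}
\mathsf S_i\xrightarrow{r_{i,j}}\mathsf S_j,\qquad
\mathsf S_i\xrightarrow{u_i}\mathsf S_i+\mathsf M,\qquad
\mathsf M\xrightarrow{d_0}\varnothing .
\end{equation}
We take $d_0=1$ unless stated otherwise. At stationarity the mRNA count is a Poisson variable with a random mean $Y$~\cite{DB,Herbach}, so the problem is to find the distribution of $Y$.

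Building on the cyclic case~\cite{ZZ}, Herbach~\cite{Herbach} solved it for all \emph{refractory} promoters, that is, for $u=(\nu,0,\dots,0)$:
\begin{equation}\label{eq:herbach}
\Esp\big[e^{sY}\big]={}_{n-1}F_{n-1}[(a);(b);\nu s].
\end{equation}
Up to sign, $b$ lists the nonzero eigenvalues of the transition matrix and $a$ the eigenvalues of its inactive block. Thus $Y$ has the moments of $\nu B_1\cdots B_{n-1}$, where the $B_j$ are independent $\Bet(a_j,b_j-a_j)$ variables and complex parameters are allowed. The same paper treats rates $r_{i,j}$ that depend only on $j$, for which $Y$ is a Dirichlet average (see also~\cite{BC}). Later closed forms concern leaky or independent switches~\cite{Ham} and transient distributions~\cite{JL}. For general promoters, the available descriptions are series of matrix products~\cite{Inno,LZ} and the stick-breaking construction of Lippitt, Sethuraman and Tang~\cite{LST}, which is based on~\cite{DLS}. The latter uses infinitely many pieces, attached to the states of a random trajectory.

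Our aim is to find how far the finite, spectral formula~\eqref{eq:herbach} extends. We replace the Beta product with
\begin{equation}\label{eq:nested}
w_1+(w_2-w_1)B_1+(w_3-w_2)B_1B_2+\dots+(w_{r+1}-w_r)B_1\cdots B_r ,
\end{equation}
where $w_1,\dots,w_{r+1}$ is a deterministic sequence of transcription rates, and we attach an integer $\kappa\geqslant0$ to each promoter. First, we show that if $\kappa=0$, then $Y$ has the moments of~\eqref{eq:nested} for some $r\leqslant n-1$, with parameters that are integer combinations of eigenvalues (Theorem~\ref{th:rigid}). No genericity assumption is made. Both results of~\cite{Herbach} are special cases, and we obtain new explicit solutions with arbitrarily many active states (Theorem~\ref{th:cubic}). Second, for any other promoter, Beta factors can be split off until there remains a \emph{core} of dimension at most $7\kappa$, however large $n$ may be (Theorem~\ref{th:general}). Third, in the absence of integer resonances between eigenvalues, this core is as small as possible (Theorem~\ref{th:optimal}). For such promoters, a formula of type~\eqref{eq:nested} therefore exists if and only if $\kappa=0$.

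The method comes from the theory of Fuchsian equations. The number $2-2\kappa$ is Katz's index of rigidity~\cite{Katz}, and our reduction step is a form of his middle convolution, close to the matrix operations of Dettweiler and Reiter~\cite{DR} and Yokoyama~\cite{Yoko} (compared in~\cite{Osh1}). Integral and series solutions of rigid equations appear in~\cite{Hara,Osh2}, linear bounds in terms of the index are due to Oshima~\cite{Osh2}, and the link with reflection groups to Crawley-Boevey~\cite{CB}. What we add is that this operation acts on the stationary distribution of~\eqref{eq:chem} as the removal of one Beta factor, for all values of the rates, together with the consequences above.

Section~\ref{sec:model} sets up the model and defines the index. The reduction step is established in Section~\ref{sec:beta} and iterated in Section~\ref{sec:core}. Section~\ref{sec:rigid} solves the case $\kappa=0$, Section~\ref{sec:appli} gives examples and Section~\ref{sec:disc} discusses the scope of the results. Two longer proofs are placed in the appendices.

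\section{Mathematical setting}\label{sec:model}

Let $Q$ be the generator with off-diagonal entries $r_{i,j}$, always assumed irreducible. Put $H=Q^\top$ and $C=\Diag(u_1,\dots,u_n)$, and let $\pi$ be the stationary distribution of the promoter. The eigenvalue $0$ of $H$ is simple, with spectral projection $\Pi=\pi\one^\top$, and the other eigenvalues have negative real parts. We write $\NN=\{0,1,\dots\}$ and identify scalars with scalar matrices.

We use the following facts from~\cite[Sections 3 and 4]{Herbach}. Let $E_t$ be the promoter state, let $\dot Y_t=u_{E_t}-Y_t$, and let $(E,Y)$ have the stationary distribution of this process. The functions $\Phi_i(s)=\Esp[1_{\{E=i\}}e^{sY}]$ are entire and satisfy
\begin{equation}\label{eq:ode}
s\Phi'(s)=(sC+H)\Phi(s),\qquad \Phi(0)=\pi .
\end{equation}
With $L_Y(s)=\Esp[e^{sY}]=\one^\top\Phi(s)$, the stationary mRNA count $M$ has distribution
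\begin{equation}\label{eq:mrna}
\Prob(M=k)=L_Y^{(k)}(-1)/k! .
\end{equation}

By a \emph{pair} we mean two endomorphisms $(H,C)$ of a complex vector space $V$ of finite dimension $N\geqslant1$, with $C$ diagonalizable. The eigenvalues $w$ of $C$ are called \emph{levels}. We denote by $V_w$ the eigenspaces, by $N_w$ their dimensions, by $P_w$ the spectral projections and by $H_w=P_wH|_{V_w}$ the diagonal blocks. A pair is \emph{simple} if no subspace other than $0$ and $V$ is invariant under both $H$ and $C$.

Redundant promoter states are removed by the usual minimization of a linear representation~\cite{Schutz}. Let $\mathcal A$ be the unital algebra generated by $H$ and $C$, and set
\[\hat V=\mathcal A\pi\,/\,\{x\in\mathcal A\pi : \one^\top\mathcal Ax=0\}.\]
The induced pair $(\hat H,\hat C)$ is the \emph{minimal pair} of the promoter. It is simple. Indeed, $\Pi\in\mathcal A$, and for $x\neq0$ in $\hat V$ there is $A\in\mathcal A$ with $\one^\top Ax\neq0$, so that $\Pi Ax$ is a nonzero multiple of $\pi$. The Taylor coefficients of $\Phi$ lie in $\mathcal A\pi$, so~\eqref{eq:ode} and $L_Y=\one^\top\Phi$ remain valid on $\hat V$. No level is lost, because $\one^\top P_w\pi>0$.

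The \emph{spectral list} $\spl(A)$ of an endomorphism $A$ has one entry $(\lambda,m)$ for each eigenvalue $\lambda$ and each $j\geqslant1$. Its \emph{multiplicity} $m$ is the number of Jordan blocks for $\lambda$ of size at least $j$, and entries with $m=0$ are ignored. If $A$ is diagonalizable, this is the ordinary list of eigenvalues with multiplicities. In general, the largest multiplicity attached to $\lambda$ is $\dim\ker(A-\lambda)$, and the number of entries is the degree of the minimal polynomial. If $p:U\to V$ is injective and $q:V\to U$ is surjective, then
\begin{equation}\label{eq:pq}
\spl(c-pq)=\spl(c-qp)\cup\{(c,\dim V-\dim U)\},\qquad c\in\CC,
\end{equation}
as multisets. This holds because $pq$ and $qp$ have the same Jordan blocks away from $0$, while $\rank(pq)^{j+1}=\rank(qp)^j$.

The \emph{table} of a pair consists of the \emph{main row} $\spl(-H)$ and of one row $\spl(-H_w)$ for each level. Its \emph{index} $\kappa$ is defined by
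\begin{equation}\label{eq:index}
2\kappa=2+N^2-\sum_wN_w^2-\sum m^2,
\end{equation}
where the last sum runs over all entries of the table. It is an integer, since $k^2\equiv k$ modulo~$2$ for every integer $k$. The index of a promoter is that of its minimal pair. It does not depend on $d_0$, and it depends on $u$ only through the partition of the states into levels.

Finally, in a simple pair with $N\geqslant2$, neither $H$ nor $C$ is scalar. The invariant subspace $V_w\cap\ker(H+b)$ is then zero, whence
\begin{equation}\label{eq:mult}
\dim\ker(H+b)\leqslant N-N_w\qquad\text{for all $b\in\CC$ and all levels $w$.}
\end{equation}

\section{Beta representation}\label{sec:beta}

Removing a Beta factor from $Y$ need not leave a probability distribution. In this section we therefore define moments for abstract pairs, in a normalization that involves no division.

\subsection{Notation and definitions}

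For a function $f$ and integers $0\leqslant k\leqslant l$, write $[f]_k^l=f(k)f(k+1)\cdots f(l-1)$, with $[f]_k^k=1$. Given $a,b\in\CC^r$, consider the rational functions
\[\rho_j(z)=\prod_{i=1}^j\frac{z+a_i}{z+b_i},\qquad 0\leqslant j\leqslant r .\]
We call $(a,b)$ \emph{admissible} if no $\rho_j$ has a pole in $\NN$. With $K_j=k_j+\dots+k_r$ and $K_{r+1}=0$, we then define the \emph{nested Beta series}
\begin{equation}\label{eq:F}
\cF_r[(a);(b);x_1,\dots,x_r]=\sum_{k_1,\dots,k_r\geqslant0}\ \prod_{j=1}^r[\rho_j]_{K_{j+1}}^{K_j}\frac{x_j^{k_j}}{k_j!}.
\end{equation}
It is entire because the $\rho_j$ are bounded on $\NN$. If no $b_j$ lies in $-\NN$, it can be written with Pochhammer symbols:
\[\cF_r[(a);(b);x_1,\dots,x_r]=\sum_{k_1,\dots,k_r\geqslant0}\ \prod_{j=1}^r\frac{(a_j)_{K_j}}{(b_j)_{K_j}}\frac{x_j^{k_j}}{k_j!}.\]
For $x_1=\dots=x_{r-1}=0$ this is ${}_rF_r[(a);(b);x_r]$. If $0<a_j<b_j$ for all $j$, it equals $\Esp[\exp(\sum_jx_jB_1\cdots B_j)]$ with independent $B_j\sim\Bet(a_j,b_j-a_j)$.

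\subsection{Normalized moments}

A \emph{marking} of a pair $(H,C)$ is a monic polynomial $\chi$ such that
\begin{equation}\label{eq:mark}
H\chi(H)=0\qquad\text{and}\qquad\rank\chi(H)=1 .
\end{equation}
Then $\chi(H)^2=\chi(0)\chi(H)$, so $\tr\chi(H)=\chi(0)$. Moreover, $R(z)=z\chi(z)(z-H)^{-1}$ is a polynomial in $z$ with $R(0)=\chi(H)$. For $x\in\CC$ we set $\mu_0(x)=1$ and
\[\mu_k(x)=\tr\big[(C-x)R(k-1)\cdots(C-x)R(1)\,(C-x)R(0)\big],\qquad k\geqslant1 .\]
For a promoter, or for its minimal pair, we take $\chi$ such that $z\chi(z)$ is the minimal polynomial of $H$, respectively of $\hat H$. This $\chi$ has no root in $\NN$ and gives $R(0)=\chi(0)\Pi$.

\begin{lemma}\label{lem:shift}
For every marked pair and all $x,y\in\CC$,
\begin{equation}\label{eq:shift}
\mu_k(x)=\sum_{j=0}^k\binom kj(y-x)^{k-j}[\chi]_j^k\,\mu_j(y).
\end{equation}
For a promoter or its minimal pair, $\mu_k(x)=[\chi]_0^k\,\Esp[(Y-x)^k]$.
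\end{lemma}

\begin{proof}
Put $D=C-y$ and $v=y-x$. Let $U_0=R(0)$ and $U_k=R(k)DU_{k-1}$, so that $\mu_k(y)=\tr(DU_{k-1})$. We have $U_kH=0$ and
\begin{equation}\label{eq:U}
(k-H)U_k=k\chi(k)DU_{k-1},\qquad \tr U_k=\chi(k)\mu_k(y).
\end{equation}
For $k\geqslant1$ the second identity follows by taking traces in the first, and for $k=0$ it was noted above. Define $\tilde U_k$ in the same way with $D+v$ in place of $D$. We claim that
\begin{equation}\label{eq:Utilde}
\tilde U_k=\sum_{j=0}^k\binom kjv^{k-j}[\chi]_{j+1}^{k+1}U_j .
\end{equation}
This is clear for $k=0$. If it holds for $k-1$, then
\[\tilde U_k=\sum_{j<k}\binom{k-1}jv^{k-1-j}[\chi]_{j+1}^k\big(R(k)DU_j+vR(k)U_j\big).\]
The resolvent identity $(k-j)R(k)R(j)=k\chi(k)R(j)-j\chi(j)R(k)$ gives
\[\binom{k-1}jR(k)U_j=\binom kj\chi(k)U_j-\binom{k-1}{j-1}\chi(j)R(k)DU_{j-1},\]
the last term being absent for $j=0$. After substitution, the terms $R(k)DU_j$ cancel except for $R(k)DU_{k-1}=U_k$. This proves~\eqref{eq:Utilde}. Hence, by~\eqref{eq:U},
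\[\mu_k(x)=\tr\big[(D+v)\tilde U_{k-1}\big]=\sum_{j<k}\binom{k-1}jv^{k-1-j}[\chi]_{j+1}^k\big(\mu_{j+1}(y)+v\chi(j)\mu_j(y)\big),\]
and~\eqref{eq:shift} follows from Pascal's rule.

For a promoter, write $\Phi(s)=\sum c_ks^k$, so that $c_0=\pi$ and $(k-H)c_k=Cc_{k-1}$. With $y=0$ we get $U_k=k!\,[\chi]_0^{k+1}c_k\one^\top$. Taking traces gives $\mu_k(0)=[\chi]_0^k\Esp[Y^k]$, and~\eqref{eq:shift} extends this to all $x$.
\end{proof}

\subsection{Removing one factor}

In view of Lemma~\ref{lem:shift}, the next result is the algebraic form of an identity $Y-w=B\,(Y'-w)$, where $B\sim\Bet(a,b-a)$ is independent of $Y'$.

\begin{proposition}\label{prop:step}
Let $(H,C)$ be a simple pair with $N\geqslant2$ and marking $\chi$, and let $w$ be a level. Let $a,b\in\CC$ be such that $\chi(-b)=0$ and the three integers
\[m_a=\dim\ker(H_w+a),\qquad m_b=\dim\ker(H+b),\qquad \delta=m_a+m_b-(N-N_w)\]
are positive. Then there is a simple pair $(H',C')$ of dimension $N-\delta$, with marking $\chi'(z)=\chi(z)(z+a)/(z+b)$, such that $\mu'_k(w)=\mu_k(w)$ for all $k$. It has the same index, and its table is obtained as follows:
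\begin{enumerate}
\item in the main row, replace $(b,m_b)$ with $(a,m_b-\delta)$;
\item in row $w$, replace $(a,m_a)$ with $(b,m_a-\delta)$;
\item add $a-b$ to the eigenvalues in the rows of the other levels.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Factorization.} Let $U=\im(H+b)\neq0$ and $G=H|_U$. Write $H+b=pq$, where $p:U\to V$ is the inclusion and $q:V\to U$ is onto, so that $qp=G+b$. For each level $v$, let
\[p_v=P_vp:U\to V_v,\qquad q_v=q|_{V_v},\qquad A_v=q_vp_v .\]
Then $\sum_vA_v=G+b$ and $p_vq_v=H_v+b$. Each $q_v$ is injective, as seen before~\eqref{eq:mult}.

Let $U_0\subset U$ be nonzero and invariant under every $A_v$. The space $\bigoplus_vp_v(U_0)$ is invariant under $C$, contains $U_0$, and is mapped into $U_0$ by $H+b$. By simplicity it equals $V$, and therefore $U_0=U$. Thus the family $(A_v)$ acts irreducibly on $U$, and each $p_v$ is onto. By~\eqref{eq:pq},
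\begin{equation}\label{eq:Aw}
\spl(b-A_w)=\spl(-H_w)\cup\{(b,m_a-\delta)\},
\end{equation}
since $\dim\ker A_w=\dim U-N_w=m_a-\delta$. As $q_w$ embeds $\ker(H_w+b)$ in $\ker A_w$ and $\delta>0$, we have $a\neq b$. Hence $\dim\ker(A_w+a-b)=m_a$.

\emph{The new pair.} Put $A'_w=A_w+a-b$ and $V'_w=\im A'_w$, which may be zero. Factor $A'_w=q'_wp'_w$ through $V'_w$, with $p'_w$ onto and $q'_w$ injective. For $v\neq w$, let the primed objects be the unprimed ones. Define
\[V'=\bigoplus_vV'_v,\qquad p'=(p'_v)_v:U\to V',\qquad q'=\sum_vq'_v:V'\to U,\qquad H'=p'q'-a,\]
and let $C'$ act as $v$ on $V'_v$. Then $q'p'=G+a$ and $\dim V'_w=\dim U-m_a=N_w-\delta$.

The family $(A'_v)$ is still irreducible, and $A'_v\neq0$ for every level $v\neq w$, of which there is at least one. The invariant subspaces $\ker p'=\bigcap\ker A'_v$ and $\im q'=\sum\im A'_v$ are therefore $0$ and $U$.

Let $V_0\subset V'$ be nonzero and invariant under $H'$ and $C'$. It is the sum of its intersections with the $V'_v$, so $U_0=q'(V_0)$ is nonzero and $p'_v(U_0)\subset V_0$ for all $v$. Hence $U_0$ is invariant under every $A'_v$. It follows that $U_0=U$, and $V_0$ contains every $p'_v(U)=V'_v$. The new pair is simple.

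\emph{Marking and moments.} Write $\chi(z)=(z+b)\psi(z)$. From $Hp=pG$ and $H'p'=p'G$ we get, for $j=0,1$,
\[H^j\chi(H)=p\,G^j\psi(G)\,q,\qquad H'^j\chi'(H')=p'\,G^j\psi(G)\,q' .\]
Both have the rank of $G^j\psi(G)$, so $\chi'$ is a marking. Next, the identity $t(t-pq)^{-1}=1+p(t-qp)^{-1}q$ gives
\[R(z)=z\psi(z)\big(1+p(z-G)^{-1}q\big),\qquad R'(z)=z\psi(z)\big(1+p'(z-G)^{-1}q'\big).\]
The blocks of the polynomials $R$ and $R'$ between levels other than $w$ thus coincide. Only these blocks enter $\mu_k(w)$ and $\mu'_k(w)$, which are therefore equal.

\emph{Table.} By~\eqref{eq:pq}, the two main rows are $\spl(-G)\cup\{(b,m_b)\}$ and $\spl(-G)\cup\{(a,m_b-\delta)\}$. Since $a-A'_w=b-A_w$, the list~\eqref{eq:Aw} also equals $\spl(-H'_w)\cup\{(a,m_a)\}$. For $v\neq w$ we have $H'_v+a=H_v+b$. This proves the three rules. Finally, in~\eqref{eq:index}, both $N^2-\sum N_v^2$ and $\sum m^2$ decrease by $2\delta(N-N_w)$.
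\end{proof}

\section{Underlying core}\label{sec:core}

\subsection{General reduction formula}

Consider a simple marked pair. Let $m$ be the largest multiplicity in its main row, and $m_w$ the largest in row $w$. We call the pair a \emph{core} if $N=1$ or if
\begin{equation}\label{eq:core}
m+m_w\leqslant N-N_w\qquad\text{for every level }w .
\end{equation}
If the pair is not a core, Proposition~\ref{prop:step} applies at some level $w$ with $m_a=m_w$ and $m_b=m$. The condition $\chi(-b)=0$ can always be met. It is automatic if $b\neq0$ or $\chi(0)=0$. If $\chi(0)\neq0$, then $0$ is a simple eigenvalue by~\eqref{eq:mark}, so $m$ is attained at some $b\neq0$.

Each step lowers the dimension, so we always reach a core. The following bound on its size is proved in Appendix~\ref{app:size}.

\begin{lemma}\label{lem:size}
A core with $N=1$ has $\kappa=0$. A core with $N\geqslant2$ has $\kappa\geqslant1$ and $N\leqslant7\kappa$.
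\end{lemma}

\begin{theorem}\label{th:general}
Consider any promoter, and let $\kappa$ be its index. Starting from its minimal pair, marked by $\chi$, apply Proposition~\ref{prop:step} with data $(w_1,a_1,b_1),\dots,(w_r,a_r,b_r)$ until a core is reached. Let $N_*$ be the dimension of this core and $\mu^*_k$ its normalized moments. Then
\[\kappa\geqslant0,\qquad N_*\leqslant\max(1,7\kappa),\qquad r\leqslant n-N_* .\]
The parameters $(a,b)$ are admissible, and they are integer linear combinations of eigenvalues of $H$ and of the blocks $H_w$. With $w_0=0$, $v_j=w_{j+1}-w_j$ and $\gamma_k=\mu_k^*(w_r)/[\chi]_0^k$, we have
\begin{equation}\label{eq:general}
L_Y(s)=\sum_{k_0,\dots,k_r\geqslant0}\Bigg(\prod_{j=0}^{r-1}[\rho_j]_{K_{j+1}}^{K_j}\frac{(v_js)^{k_j}}{k_j!}\Bigg)\gamma_{k_r}\frac{s^{k_r}}{k_r!},\qquad s\in\CC .
\end{equation}
\end{theorem}

\begin{proof}
The inequalities and the form of the parameters follow from Proposition~\ref{prop:step} and Lemma~\ref{lem:size}. After $j$ steps the marking is the polynomial $\rho_j\chi$. Since $\chi$ has no root in $\NN$, the function $\rho_j$ has no pole there.

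Let $\mu^{(j)}_k$ be the normalized moments after $j$ steps, and put $\gamma^{(j)}_k=\mu_k^{(j)}(w_j)/[\chi]_0^k$. Then $\gamma^{(0)}_k=\Esp[Y^k]$ and $\gamma_k^{(r)}=\gamma_k$. Since $\mu_i^{(j)}(w_{j+1})=\mu_i^{(j+1)}(w_{j+1})$, Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:rec}
\gamma_k^{(j)}=\sum_{i=0}^k\binom kiv_j^{k-i}[\rho_j]_i^k\,\gamma_i^{(j+1)},\qquad0\leqslant j<r .
\end{equation}
Iterating this relation yields~\eqref{eq:general}. The series converges absolutely because the $\rho_j(i)$ and the matrices $R^*(i)/\chi(i)$ of the core are bounded for $i\in\NN$.
\end{proof}

Formula~\eqref{eq:general} describes the sum~\eqref{eq:nested} with the constant $w_{r+1}$ replaced by an independent formal variable associated with the core.

\subsection{Optimality}

One might hope to reach a smaller core by using more Beta factors, other parameters, or mixtures. We show that this is impossible apart from resonances.

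Say that $g=\sum g_ks^k$ is a \emph{Beta multiple} of $f=\sum f_ks^k$ if there are $a,b\in\CC$ such that $\Gamma(k+b)g_k=\Gamma(k+a)f_k$ for all large $k$. This relation is symmetric. For $\ell\geqslant1$, let $\cB_\ell$ be the smallest vector subspace of $\CC[[s]]$ which
\begin{itemize}
\item contains every solution of a nonzero homogeneous linear differential equation of order at most $\ell$ with polynomial coefficients;
\item is stable under Beta multiples and under multiplication by $e^{vs}$, $v\in\CC$.
\end{itemize}
On Laplace transforms, the last two operations include multiplying a random variable by an independent Beta variable and adding a constant to it.

We call a promoter \emph{resonant} if one of the following numbers is a nonzero integer:
\begin{enumerate}
\item a difference of two eigenvalues of $\hat H$, or of the same block $\hat H_w$;
\item for some $j$, a sum of $j$ eigenvalues of $\bigoplus_w\hat H_w$ minus a sum of $j$ eigenvalues of $\hat H$, eigenvalues being listed with algebraic multiplicity.
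\end{enumerate}
For a general degradation rate, these finitely many numbers are divided by $d_0$. For any fixed $Q$ and $u$, the resonant values of $d_0$ thus form a bounded set that can accumulate only at~$0$.

\begin{theorem}\label{th:optimal}
For every promoter, $L_Y\in\cB_{N_*}$. If the promoter is not resonant, then $L_Y\notin\cB_\ell$ for $1\leqslant\ell<N_*$.
\end{theorem}

\begin{proof}
The second assertion is proved in Appendix~\ref{app:opt}. For the first, fix $j<r$ and let $h\in\NN$ be minimal such that $\rho_j$ has no integer zero $\geqslant h$. If $i<h\leqslant k$, then $[\rho_j]_i^k=0$, so~\eqref{eq:rec} gives
\[\sum_{k\geqslant h}\frac{\gamma_k^{(j)}}{[\rho_j]_h^k}\frac{s^k}{k!}=e^{v_js}\sum_{k\geqslant h}\frac{\gamma_k^{(j+1)}}{[\rho_j]_h^k}\frac{s^k}{k!}.\]
Up to a constant and finitely many terms, dividing coefficients by $[\rho_j]_h^k$ amounts to taking successive Beta multiples. Polynomials belong to $\cB_1$. Hence the series~\eqref{eq:general} lies in $\cB_\ell$ as soon as $\sum\gamma_ks^k/k!$ does.

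Let $U_k$ be the matrices in~\eqref{eq:U} for the core $(H^*,C^*)$, with $y=w_r$ and marking $\chi_*=\rho_r\chi$. Let $h$ now be the largest root of $z\chi_*(z)$ in $\NN$. By~\eqref{eq:U}, the series
\[\Psi(s)=\sum_{k\geqslant h}\frac{U_k}{[\chi_*]_{h+1}^{k+1}}\frac{s^k}{k!}\]
solves $s\Psi'=(s(C^*-w_r)+H^*)\Psi$. All the $U_k$ have the same rank-one right factor $U_0$. So $\tr\Psi$ is a linear form evaluated at a vector solution, and it satisfies an equation of order at most $N_*$. For $k>h$ its coefficients are $\mu^*_k(w_r)/(k!\,[\chi_*]_{h+1}^k)$. Up to a constant, $\sum\gamma_ks^k/k!$ is obtained from it by successive Beta multiples.
\end{proof}

\begin{remark}\label{rem:B1}
The first half of this proof applies to any admissible $(a,b)$ and any complex $v_j$. Taking $\gamma_k=v_r^k[\rho_r]_0^k$, we see that $\cB_1$ contains every function $e^{v_0s}\cF_r[(a);(b);v_1s,\dots,v_rs]$.
\end{remark}

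\section{Complete solution for rigid promoters}\label{sec:rigid}

Following the terminology of~\cite{Katz}, we call a promoter \emph{rigid} if $\kappa=0$.

\subsection{Exact mRNA distribution}

\begin{theorem}\label{th:rigid}
For every rigid promoter there are $r\leqslant n-1$, levels $w_1,\dots,w_{r+1}\in\{u_1,\dots,u_n\}$ and admissible $a,b\in\CC^r$ such that
\begin{equation}\label{eq:rigid}
L_Y(s)=e^{w_1s}\,\cF_r\big[(a);(b);(w_2-w_1)s,\dots,(w_{r+1}-w_r)s\big].
\end{equation}
These data are computed from the table of the minimal pair alone, by the three rules of Proposition~\ref{prop:step}. The mRNA distribution is then given by~\eqref{eq:mrna}.

Conversely, suppose that the promoter is not resonant and that $L_Y$ is a finite linear combination of functions of the form~\eqref{eq:rigid}, with any lengths, any complex $w_j$ and any admissible parameters. Then the promoter is rigid.
\end{theorem}

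\begin{proof}
If $\kappa=0$, the core in Theorem~\ref{th:general} has dimension one. Let $w_{r+1}$ be its level. By~\eqref{eq:mark} we have $H^*=0$, so $R^*=\rho_r\chi$ and $\gamma_k=(w_{r+1}-w_r)^k[\rho_r]_0^k$. Summing over $k_0$ in~\eqref{eq:general} gives~\eqref{eq:rigid}.

For the converse, $L_Y\in\cB_1$ by Remark~\ref{rem:B1}. Theorem~\ref{th:optimal} gives $N_*=1$, and so $\kappa=0$.
\end{proof}

Let us recover~\eqref{eq:herbach}. The minimal pair of a refractory promoter has $N_\nu=1$, so all multiplicities in its main row equal $1$ by~\eqref{eq:mult}. Then $2\kappa=N-1-\sum m^2\leqslant0$, where the sum runs over row $0$. Hence $\kappa=0$ and all multiplicities equal $1$. Every step can be taken at level $0$, where it removes one eigenvalue $a_j$ of $-\hat H_0$ and one nonzero eigenvalue $b_j$ of $-\hat H$. Thus~\eqref{eq:rigid} reduces to ${}_rF_r[(a);(b);\nu s]$. The subquotients discarded by minimization lie in level $0$, so they add the same eigenvalues to both lists in~\eqref{eq:herbach}.

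\begin{remark}
The reduction depends only on the partition of the states into levels, so~\eqref{eq:rigid} holds whatever values are assigned to the classes. It therefore gives the \emph{joint} Laplace transform of the sums over these classes of the coordinates of the simplex-valued variable $X$ of~\cite{Herbach}, for which $Y=u\cdot X$. When $0<a_j<b_j$, these sums are obtained by grouping the coordinates of a generalized Dirichlet vector in the sense of Connor and Mosimann~\cite{CM}.
\end{remark}

\subsection{Promoters with two relaxation rates}

We now solve a family in which the set of active states is arbitrary. Suppose that the levels are $0$ and $\nu$, and that the minimal polynomial of $H$ has degree at most three. For a diagonalizable $H$, this means at most two distinct nonzero eigenvalues. The same bound holds for $\hat H$. If the degree for $\hat H$ is two, then $N=2$ by~\eqref{eq:mult} and we are back to the two-state formula.

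Assume then that the main row of the minimal pair is $(t_1,m_1),(t_2,m_2),(0,1)$ with $m_1\geqslant m_2\geqslant1$, where $t_1=t_2$ is allowed. Replacing $Y$ with $\nu-Y$ if necessary, suppose that $m:=N_\nu\geqslant N_0$. By~\eqref{eq:mult} we have $m_1\leqslant N_0$. Since $m_1+m_2=m+N_0-1$, it follows that
\[m_2=m-1\qquad\text{and}\qquad m_1=N_0\in\{m,m-1\}.\]
Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $-\hat H_\nu$ and $\sigma_1,\dots,\sigma_m$ those of $-\hat H_0$, in any order. If $N_0=m-1$, the second list is completed by taking $\sigma_1=t_1$. Put $S=t_1+t_2$ and $\lambda_0=\sigma_0=t_2$, and define for $1\leqslant j\leqslant m$
\[\xi_j=S-\lambda_{j-1}-\sigma_j,\qquad \eta_j=S-\lambda_j-\sigma_{j-1},\qquad t_{j+2}=t_j-\xi_j-\eta_j .\]

\begin{theorem}\label{th:cubic}
Such a promoter is rigid, and
\[L_Y(s)=\cF_{2m-1}[(a);(b);\nu s,-\nu s,\nu s,\dots,\nu s]\]
with $b_{2j-1}=t_j$, $a_{2j-1}=b_{2j}=t_j-\xi_j$ and $a_{2j}=t_{j+2}$. In other words, $Y$ has the moments of
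\begin{equation}\label{eq:alt}
\nu B_1\big(1-B_2\big(1-B_3(\cdots(1-B_{2m-1})\cdots)\big)\big).
\end{equation}
Moreover, $t_{m+2}=0$ and $t_{m+1}=S-\lambda_m-\sigma_m$.
\end{theorem}

\begin{proof}
In both cases for $N_0$, formula~\eqref{eq:index} shows that $2\kappa$ is $N$ minus the sum of the squared multiplicities of the two level rows. Since $\kappa\geqslant0$, these multiplicities all equal $1$ and $\kappa=0$.

The definitions give $t_j+t_{j+1}=S-\sum_{l<j}(\xi_l+\eta_l)$ and then, by induction on $j$,
\begin{equation}\label{eq:ident}
\lambda_j-\sum_{l<j}\xi_l=t_j-\eta_j,\qquad \sigma_j-\sum_{l<j}\eta_l=t_j-\xi_j .
\end{equation}
Suppose that $N_0=m$. We claim that after $2j-2$ steps the marking is $(z+t_j)(z+t_{j+1})$, the main row is $(t_j,m-j+1),(t_{j+1},m-j),(0,1)$, and the level rows carry the values $\lambda_i-\sum_{l<j}\xi_l$ and $\sigma_i-\sum_{l<j}\eta_l$ for $i\geqslant j$. This is true for $j=1$.

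Assuming it for $j$, we may by~\eqref{eq:ident} apply Proposition~\ref{prop:step} at level $0$ with $(a,b)=(t_j-\xi_j,t_j)$. Here $\delta=1$, the first entry of the main row becomes $(t_j-\xi_j,m-j)$, and the values in row $\nu$ decrease by $\xi_j$. The first of them is now $t_{j+2}$. If $j=m$, the dimension is one and this value must be $0$. Otherwise we apply the proposition at level $\nu$ with $(a,b)=(t_{j+2},t_j-\xi_j)$. Again $\delta=1$, and we obtain the claim for $j+1$.

The levels used are $0,\nu,0,\dots,0$ and the last remaining level is $\nu$, so the formula follows from~\eqref{eq:rigid}. If $N_0=m-1$, then $\xi_1=0$ and the initial table is the one reached after the first step. That step is skipped, in agreement with $a_1=b_1$. Finally, adding the two identities~\eqref{eq:ident} for $j=m$ gives $t_{m+1}-t_{m+2}=S-\lambda_m-\sigma_m$.
\end{proof}

\subsection{Three basic families}

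The tables just considered correspond to the even and odd families of Simpson~\cite{Simpson}. When the diagonal blocks have no repeated eigenvalue, they are exactly what was missing from the two solved cases of~\cite{Herbach}.

\begin{proposition}
Suppose that the minimal pair has $N\geqslant2$ and that all multiplicities in its level rows equal $1$. The promoter is rigid if and only if one of the following holds:
\begin{enumerate}
\item there are two levels, and one of them has $N_w=1$ (refractory type);
\item the minimal polynomial of $\hat H$ has degree two (Dirichlet type);
\item there are two levels, and the minimal polynomial of $\hat H$ has degree three.
\end{enumerate}
\end{proposition}

\begin{proof}
The computations above give $\kappa=0$ in the first and third cases. In the second, the main multiplicities are $N-1$ and $1$, every $N_w$ equals $1$ by~\eqref{eq:mult}, and again $\kappa=0$.

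Conversely, let $\kappa=0$ and let $m$ be the largest main multiplicity. The pair is not a core, so by~\eqref{eq:mult} some level has $N_w=N-m=:t+1$. The other levels have dimensions $N_v\leqslant t+1$, with sum $m$. The main multiplicities are $m$, $1$, and some numbers $m_j\leqslant m$ with sum $t$. Formula~\eqref{eq:index} becomes
\[0=2mt+m-t-\sum_{v\neq w}N_v^2-\sum_jm_j^2 .\]
If $m\leqslant t$, the two sums are at most $m^2$ and $mt$, so $(m-1)(t-m)\leqslant0$. If $m>t$, they are at most $m(t+1)$ and $t^2$, so $t(m-t-1)\leqslant0$. The possibilities $m=1$ and $t=0$ are the first two cases. Otherwise $m\in\{t,t+1\}$ and the bounds on the sums are attained. There is then a single $N_v$ and a single $m_j$, which is the third case.
\end{proof}

\section{Applications}\label{sec:appli}

\subsection{A switch in a changing environment}

Consider an on/off switch whose environment $g\in\{1,\dots,m\}$, with $m\geqslant2$, sets its activation rate $\tau p_g$ and its inactivation rate $\tau(1-p_g)$. Here $\tau>0$ and the $p_g\in(0,1)$ are distinct. At rate $\beta>0$ the environment is redrawn from a distribution $\omega$ with full support, and the switch is redrawn from its equilibrium in the new environment. There are $m$ active and $m$ inactive states.

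\begin{proposition}
For this promoter, the eigenvalues in Theorem~\ref{th:cubic} can be ordered so that $0<a_j<b_j$ for all $j$. Hence $Y$ is equal in distribution to~\eqref{eq:alt}, with $2m-1$ independent ordinary Beta variables.
\end{proposition}

\begin{proof}
We have $H=\tau(G-1)+\beta(\Pi-1)$, where $G$ is a projection of rank $m$ with $G\Pi=\Pi G=\Pi$. Thus $t_1=\beta+\tau$ and $t_2=\beta$. Put $x_g=\beta+\tau(1-p_g)$. The two blocks of $\beta\Pi-H$ are $\Diag(x_g)$ and $\Diag(S-x_g)$, and each has distinct entries. So $\mathcal A$ contains every coordinate projection, and the pair is simple because $Q$ is irreducible.

The eigenvalues of $-H_\nu$ are the $m$ solutions $z$ of $\beta\sum_g\omega_gp_g/(x_g-z)=1$. They are real, and the $i$-th smallest lies strictly below the $i$-th smallest $x_g$. The same holds for $-H_0$ and the numbers $S-x_g$. Therefore all these eigenvalues are smaller than $t_1$. Also, the $i$-th smallest $\lambda$ and the $l$-th smallest $\sigma$ have a sum smaller than $S$ whenever $i+l\leqslant m+1$.

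List both families in the order of ranks $m,1,m-1,2,\dots$ Two consecutive ranks add up to at most $m+1$, and the last rank is at most $(m+1)/2$. Hence all $\xi_j$ and $\eta_j$ are positive, and so is $t_{m+1}$. Since $t_{m+2}=0$ and $t_j=\xi_j+\eta_j+t_{j+2}$, the result follows.
\end{proof}

For example, take $\beta=1$, $\tau=4$, $p=(3/4,1/4)$ and $\omega=(1/2,1/2)$. With $\lambda=(11+\sqrt{21})/4$, we find that $Y$ is distributed as $\nu B_1(1-B_2(1-B_3))$, where
\[B_1\sim\Bet(\lambda,5-\lambda),\qquad B_2\sim\Bet(2\lambda-5,5-\lambda),\qquad B_3\sim\Bet(1/2,1/2).\]
Three Beta variables and one Poisson variable thus give an exact sample of $M$.

\subsection{Pausing}

Every sequence of levels in~\eqref{eq:nested} occurs for some promoter. Start from any promoter, and fix $w\geqslant0$ and $b>a>\max_i|H_{i,i}|$. Give each state $i$ a paused copy with transcription rate $w$, entered from $i$ at rate $b-a$. From this copy, let the promoter jump to the original state $j$ at rate $(H+a)_{j,i}$. The new chain is irreducible, with
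\[H^{\mathrm{new}}=\begin{pmatrix}H-(b-a)&H+a\\ b-a&-a\end{pmatrix}.\]
By the Schur complement formula, the upper left block of $(z-H^{\mathrm{new}})^{-1}$ is $\frac{z+a}{z+b}(z-H)^{-1}$. Lemma~\ref{lem:shift} then gives
\[\Esp[(Y^{\mathrm{new}}-w)^k]=\frac{(a)_k}{(b)_k}\,\Esp[(Y-w)^k].\]
Iterating from a single state of level $w_{r+1}$ produces~\eqref{eq:nested} with ordinary Beta variables. This holds for every $d_0$, after rescaling the parameters. Choosing a nonresonant $d_0$ in Theorem~\ref{th:rigid} shows that these promoters are rigid.

\subsection{Two irreversible cycles}

For an irreversible cycle $1\to2\to\dots\to n\to1$, every coordinate vector $e_i$ is cyclic for both $H$ and $H^\top$. So all main multiplicities equal $1$. Moreover, the pair is simple as soon as $\mathcal A$ contains some $e_ie_j^\top$: a nonzero invariant subspace contains a vector with nonzero $j$-th coordinate, hence $e_i$, hence everything.

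\emph{The constant $7$ is sharp.} Take $n=7$, exit rates $(1,2,1,3,1,2,3)$ and active states $1,3,5$, all of level $\nu$. Then $(P_\nu HP_0HP_\nu)^2=6e_5e_1^\top$, so the pair is simple. Row $\nu$ has the single multiplicity $3$, and row $0$ has multiplicities $2,2$. This is a core with $\kappa=1$ and $N_*=7$.

\emph{Resonances must be excluded from the converse.} Take $n=4$, exit rates $(2,1,2,1)$ and $u=(1,1,0,0)$. Here $P_0HP_1=e_3e_2^\top$ and all multiplicities equal $1$, so this is a core with $\kappa=1$ and $N_*=4$. On $[0,1]$, the functions
\[f_1(y)=f_3(y)=y(1-y),\qquad f_2(y)=y^2,\qquad f_4(y)=(1-y)^2\]
solve the stationary equations $\partial_y((u_i-y)f_i)=(Hf)_i$, with zero flux at both ends. Their sum is $1$. Thus $Y$ is uniform when $d_0=1$, and $L_Y(s)={}_1F_1[1;2;s]$. By Theorem~\ref{th:optimal}, the same promoter has $L_Y\notin\cB_3$ for every nonresonant degradation rate.

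\section{Discussion and perspectives}\label{sec:disc}

The Beta products and the Dirichlet averages of~\cite{Herbach} come from one mechanism, the removal of a Beta factor at one transcription level. Refractory promoters use the same level at each step, Dirichlet promoters use each level once, and the promoters of Theorem~\ref{th:cubic} alternate between two levels. Whether this procedure solves a given model can be decided from~\eqref{eq:index} by linear algebra.

The results have the following limits. Except for the refractory type, rigidity requires repeated eigenvalues, which may come from symmetry or from shared rate constants as in Section~\ref{sec:appli}. If the minimal pair is already a core, Theorem~\ref{th:general} performs no reduction, and the information lies in Theorem~\ref{th:optimal}. That theorem concerns the spaces $\cB_\ell$. It does not exclude other kinds of formulas, such as the products of Laplace transforms that describe independent gene copies. We have also not classified the additional simplifications that occur at resonant degradation rates.

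Finally, like~\eqref{eq:herbach}, formula~\eqref{eq:rigid} is in general an identity between entire functions, and its parameters need not define ordinary Beta variables. It would be useful to characterize the rigid promoters for which the steps can be ordered so that $0<a_j<b_j$, since these can be sampled exactly with at most $n$ random variables.

\appendix

\section{Size of a core}\label{app:size}

We prove Lemma~\ref{lem:size}. If $N=1$, then $\kappa=0$ by~\eqref{eq:index}. Let $N\geqslant2$, let $m$ be the largest main multiplicity, and put $d=N-m$ and $c_w=d-N_w$. By~\eqref{eq:core}, the multiplicities in row $w$ are at most $c_w$. The numbers
\[\varepsilon_H=\sum_{k\text{ in the main row}}k(m-k),\qquad \varepsilon_w=\sum_{k\text{ in row }w}k(c_w-k),\]
where $k$ runs over multiplicities, are therefore nonnegative. Expanding~\eqref{eq:index} gives
\[\varepsilon:=\varepsilon_H+\sum_w\varepsilon_w=2\kappa-2 .\]
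Hence $\kappa\geqslant1$. Note that the bound $N\leqslant3\varepsilon+5$ implies $N\leqslant7\kappa$.

If $0$ is a root of $\chi$ of order $j\geqslant0$, then~\eqref{eq:mark} says that $H$ has exactly one nilpotent Jordan block of size at least $j+1$. So the main row contains a multiplicity $1$, and $\varepsilon_H\geqslant m-1$. We shall also use the following remark: if positive integers $k\leqslant c$ have a sum that is not divisible by $c$, then one of them is smaller than $c$, so $\sum k(c-k)\geqslant c-1$.

\emph{At least three levels.} We have $\varepsilon_w\geqslant d-2N_w$. This is trivial if the right side is negative, and otherwise follows from $\varepsilon_w\geqslant N_w(c_w-N_w)$. Summing gives $\varepsilon-\varepsilon_H\geqslant3d-2N=N-3m$. Thus $N\leqslant\varepsilon+2\varepsilon_H+3\leqslant3\varepsilon+3$.

\emph{Two levels.} Label them $1$ and $2$ so that $c_1\geqslant c_2$. Then $N_1=c_2+m$, $N_2=c_1+m$ and $d=c_1+c_2+m$.
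\begin{itemize}
\item If $c_1\nmid N_1$, then $c_1\leqslant\varepsilon_1+1$, so $N\leqslant2c_1+2m\leqslant2\varepsilon+4$.
\item If $c_1\mid N_1$ and $c_2\nmid N_2$, then $c_1\leqslant c_2+m$ and $c_2\leqslant\varepsilon_2+1$, so $N\leqslant2c_2+3m\leqslant3\varepsilon+5$.
\end{itemize}
In the remaining case, $d=xc_1=yc_2$ with integers $2\leqslant x\leqslant y$, and $m/d=1-1/x-1/y>0$. This forces $m/d\geqslant1/6$, that is, $N\leqslant7m$. If $m\nmid N-1$, the remark above gives $\varepsilon_H\geqslant2(m-1)$, so $m\leqslant\kappa$ and we are done.

If $m\mid N-1$, then $m$ and $d$ are coprime. Since $m+1\leqslant2\kappa$, it suffices to show that $2d\leqslant5m+7$. This is clear when $m/d\geqslant2/5$. Otherwise $(x,y)=(3,3)$, or $x=2$ and $3\leqslant y\leqslant9$. Then $(m,d)$ is one of
\[(1,3),\ (1,4),\ (1,6),\ (3,8),\ (3,10),\ (5,14),\ (7,18),\]
and the inequality holds in each case.\qed

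\section{Minimality of the core}\label{app:opt}

We prove the second assertion of Theorem~\ref{th:optimal}, so we assume $N_*\geqslant2$. The idea is to read the multiplicities of the table from the function $L_Y$ itself, and then to follow them through arbitrary Beta multiples.

\subsection{Shapes and reflections}

The \emph{shape} of a table is obtained by keeping only the multiplicities. We pad each row with zeros, and we give a row of zeros to each $w\in\CC$ that is not a level. A \emph{move} at $w$ chooses a number $m_b$ in the main row and a number $m_a$ in row $w$, possibly zero, and subtracts $\delta=m_a+m_b-N+N_w$ from both. Here $\delta$ may have either sign, and repeating the move undoes it. Let $\mathcal O$ be the set of shapes obtained from that of the core by moves and by relabelings of the levels. By Proposition~\ref{prop:step}, it contains the shape of the minimal pair.

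\begin{lemma}\label{lem:orbit}
Every shape in $\mathcal O$ has $N\geqslant N_*$.
\end{lemma}

\begin{proof}
Relabelings may be postponed to the end and then ignored, and only finitely many rows and positions are involved. Consider real arrays $\alpha=(m_{x,j})$, where $x$ is a level or the symbol $H$ for the main row, subject to $N=\sum_wN_w$. Here $N$ and $N_w$ denote the row sums. Let $e_{x,j}$ be the unit arrays, and define
\[\langle\alpha,\alpha'\rangle=\sum_{x,j}m_{x,j}m'_{x,j}+\sum_wN_wN'_w-NN' .\]
The arrays $e_{H,1}+e_{w,1}$ and $e_{x,j+1}-e_{x,j}$ form a basis. Each has square $2$, and their mutual products are $0$ or $-1$. They are thus the simple roots of a Coxeter group in its geometric representation. The reflections of the first kind are moves, and those of the second kind permute the entries of a row. Every move therefore belongs to this group.

Let $\alpha$ be the shape of the core, with its rows in decreasing order. By~\eqref{eq:core}, $\langle\alpha,\zeta\rangle\leqslant0$ for every simple root $\zeta$, hence for every positive root. Let $s_1\cdots s_k$ be a reduced word, with simple roots $\zeta_1,\dots,\zeta_k$. Telescoping gives
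\[s_1\cdots s_k\alpha-\alpha=-\sum_{j=1}^k\langle\alpha,s_k\cdots s_{j+1}\zeta_j\rangle\,\zeta_j .\]
Since the word is reduced, each root $s_k\cdots s_{j+1}\zeta_j$ is positive~\cite[Theorem 5.4]{Hum}. The right side is thus a nonnegative combination of simple roots. On these, the linear form $N$ takes the values $0$ and $1$.
\end{proof}

\subsection{Differential modules}

A formal series $f$ is \emph{D-finite} if its derivatives span a finite-dimensional space over $\CC(s)$. This space is a differential module, and we call its composition factors the \emph{factors} of $f$. Every factor of $f+g$ is a factor of $f$ or of $g$. If $f$ satisfies an equation of order $\ell$, its factors have rank at most $\ell$.

A differential module has \emph{exponential type} if it has no singularity in $\CC\setminus\{0\}$, is regular at $0$, and is formally isomorphic at infinity to $\bigoplus_we^{ws}\otimes\mathcal R_w$ with each $\mathcal R_w$ regular. It then has a shape. The main row consists of the multiplicities of the monodromy $T$ at $0$, and row $w$ consists of those of the monodromy of $\mathcal R_w$. In particular, $N$ is the rank. Tensoring with $s^c$ preserves the shape, and tensoring with $e^{vs}$ relabels the levels.

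\begin{lemma}\label{lem:irr}
If the promoter is not resonant, the module spanned by the derivatives of $L_Y$ is irreducible, has exponential type, and has the shape of the minimal pair.
\end{lemma}

\begin{proof}
We work with the minimal pair and drop the hats. Let $Z\subset\CC(s)\otimes V$ be a subspace of dimension $j\geqslant1$ that is stable under $s\partial_s-sC-H$. Choose a generator $\omega=\omega_0+\dots+\omega_es^e$ of $\bigwedge^jZ$ with coprime polynomial coordinates, so that $\omega_0,\omega_e\neq0$. Write $A^{(j)}$ for the derivation induced by $A$ on $\bigwedge^jV$. Then $s\omega'-(sC^{(j)}+H^{(j)})\omega$ is $\omega$ times a rational function. By coprimality this function is a polynomial, and its degree is at most one, so we write it as $-\lambda-\theta s$. The coefficients of $s^0$, $s^{e+1}$ and $s^e$ give
\[H^{(j)}\omega_0=\lambda\omega_0,\qquad C^{(j)}\omega_e=\theta\omega_e,\qquad (e+\lambda)\omega_e=H^{(j)}\omega_e+(C^{(j)}-\theta)\omega_{e-1},\]
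with $\omega_{-1}=0$. Project the last identity on the $\theta$-eigenspace of $C^{(j)}$. A block $P_vHP_w$ with $v\neq w$ shifts the eigenvalue of $C^{(j)}$ by $v-w$, so it does not contribute. Hence $e+\lambda$ is a sum of $j$ eigenvalues of $\bigoplus H_w$, whereas $\lambda$ is a sum of $j$ eigenvalues of $H$.

Nonresonance forces $e=0$. Then $Z=\CC(s)\otimes Z_0$ for a subspace $Z_0\subset V$, which is invariant under $H$ and $C$ and so equals $V$. The system~\eqref{eq:ode} is therefore irreducible. Evaluating linear forms at $\Phi$ identifies its module with the one generated by $L_Y\neq0$.

The system is nonsingular on $\CC\setminus\{0\}$ and has a simple pole with residue $H$ at $0$. At infinity, formal block diagonalization turns it into the systems with matrices $w+H_w/s+O(s^{-2})$. At a simple pole whose residue $A$ has no two eigenvalues differing by a nonzero integer, the monodromy is conjugate to $e^{2\pi\mathrm iA}$, which has the same multiplicities as $A$ (see~\cite{Wasow} for both facts). By nonresonance, this applies to $H$ and to each $H_w$.
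\end{proof}

\subsection{Effect of a Beta multiple}

Identify the Weyl algebra $\cW=\CC[s]\langle\partial_s\rangle$ with $\CC[y]\langle\partial_y\rangle$ through $y=\partial_s$ and $\partial_y=-s$. A simple $\cW$-module $\cM$ has two localizations, $\cM_s=\CC(s)\otimes_{\CC[s]}\cM$ and $\cM_y=\CC(y)\otimes_{\CC[y]}\cM$. Each is zero or irreducible. If one is zero, the other has rank one and no finite singularity. We use the following case of the stationary phase formula~\cite{Mal,BE}; a statement including Jordan blocks is given in~\cite[Section 1.3]{DS}.

\begin{quote}
Suppose that both localizations are nonzero. Then $\cM_s$ has exponential type if and only if $\cM_y$ is regular everywhere, including at infinity. In that case, let $T_w$ and $T_\infty$ be the local monodromies of $\cM_y$. The monodromy of $\mathcal R_w$ has the same multiplicities as the restriction of $T_w$ to $\im(T_w-1)$. Also, $T_\infty$ has the same multiplicities as the restriction of $T$ to $\im(T-1)$.
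\end{quote}

Let $d$ be the rank of $\cM_y$. By~\eqref{eq:pq}, the statement can be rewritten as
\begin{equation}\label{eq:phase}
\begin{aligned}
(\text{multiplicities of }T_w)&=(\text{row }w)\cup\{d-N_w\},\\
(\text{main row})&=(\text{multiplicities of }T_\infty)\cup\{N-d\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:transport}
Let $g$ be a Beta multiple of a D-finite series $f$. Then $g$ is D-finite. If $f$ has a factor of exponential type with shape in $\mathcal O$, then so does $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orbit}, such factors have rank at least two, so they are unaffected by adding polynomials. We may thus assume that $f_k=g_k=0$ for $k<k_0$, with $k_0$ large, and set
\[h(y)=\sum_{k\geqslant k_0}\Gamma(k+a)f_ky^{-k}=\sum_{k\geqslant k_0}\Gamma(k+b)g_ky^{-k}.\]
For $c\in\CC$, the termwise map $y^{-\lambda}\mapsto s^{\lambda-1}/\Gamma(\lambda)$ is $\cW$-linear on $y^{-c}\CC((1/y))$. Its kernel is $0$ or the simple module $\CC[y]$. It sends $y^{-a}h$ to $s^{a-1}f$ and $y^{-b}h$ to $s^{b-1}g$. Consequently $h$ and $g$ are D-finite, and these four series generate $\cW$-modules of finite length. Each series and its image generate modules with the same simple subquotients, except possibly $\CC[y]$. Since localization is exact, the factors of a series are the nonzero localizations of these subquotients.

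Let $F$ be the given factor of $f$. Then $s^{a-1}\otimes F=\cM_s$ for a simple subquotient $\cM$ of $\cW y^{-a}h$. Since $F$ has rank at least two, $\cM_y$ is nonzero, hence regular. Moreover, $F$ has at least two nonempty level rows. Otherwise an exponential twist of $F$ would be regular with no singularities besides $0$ and $\infty$, and such an irreducible module has rank one. So $T_w\neq1$ for some $w\neq0$.

Now $y^{a-b}\otimes\cM_y=\cM'_y$ for a simple subquotient $\cM'$ of $\cW y^{-b}h$. This module is regular and is still singular at $w$. Hence $\cM'\not\simeq\CC[y]$, and $\cM'_s$ is nonzero and has exponential type. Thus $F'=s^{1-b}\otimes\cM'_s$ is a factor of $g$.

Tensoring with $y^{a-b}$ multiplies $T_0$ and $T_\infty$ by scalars and leaves the other monodromies unchanged. So $F$ and $F'$ have the same rows at nonzero levels, and~\eqref{eq:phase} gives
\[(\text{row }0)\cup\{d-N_0\}=(\text{row }0)'\cup\{d-N'_0\}.\]
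If $N'_0=N_0$, the two shapes coincide. Otherwise the number $m_a=d-N'_0$ in row $0$ is replaced with $d-N_0$, and the number $m_b=N-d$ in the main row is replaced with $N'-d$. Both decrease by $N_0-N'_0=m_a+m_b-N+N_0$. This is a move, so the shape of $F'$ lies in $\mathcal O$.
\end{proof}

To conclude, let $\mathcal G$ be the vector space of D-finite power series that have no factor of exponential type with shape in $\mathcal O$. It is stable under multiplication by $e^{vs}$. It is stable under Beta multiples by Lemma~\ref{lem:transport}, since that relation is symmetric. By Lemma~\ref{lem:orbit}, it contains all solutions of equations of order $\ell<N_*$. Hence $\cB_\ell\subset\mathcal G$ for $\ell<N_*$, whereas $L_Y\notin\mathcal G$ by Lemma~\ref{lem:irr}.\qed

\end{document}
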